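# A short proof of the chi-square limit for lag order tests in general vector autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract:** The likelihood ratio statistic for redundant lags in a vector autoregression has a $\chi^2$ limit whatever the characteristic roots are, with or without deterministic terms. The known proofs rest on a detailed asymptotic theory for the stable, unit root and explosive components of the process. A short proof is given here which uses only a martingale moment inequality and the martingale central limit theorem. Its main step compares two Gram determinants. Repeated explosive roots are covered, and conditional moments of any order above two suffice.

*AMS subject classifications:* primary 62M10; secondary 62F05.

*Keywords and phrases:* autoregression, backward residual, explosive roots, lag length, unit roots.

## 1. Introduction

The lag length of an autoregression is usually chosen before anything is known about its characteristic roots. The distribution theory behind that choice should therefore not depend on the roots. Consider the $p$-dimensional model

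$$
X_t=\sum_{l=1}^K A_lX_{t-l}+\mu D_t+\varepsilon_t,\qquad t=1,\dots,T, \tag{1.1}
$$

with initial values $X_0,\dots,X_{1-K}$ and deterministic terms $D_t$. The true order $k_0$ is the largest $l$ with $A_l\ne0$, or zero if there is none. Let $T\hat\Omega_j$ be the residual sum of squares matrix from regressing $X_t$ on $X_{t-1},\dots,X_{t-j},D_t$ over $t=1,\dots,T$. The Gaussian likelihood ratio statistic for $A_k=\dots=A_{k+m-1}=0$ is

$$
\mathsf{LR}=T\log\det\hat\Omega_{k-1}-T\log\det\hat\Omega_{k+m-1}.
$$

Alternatively, the order can be estimated by a minimiser $\hat k$ of

$$
\Phi_j=\log\det\hat\Omega_j+jf(T)/T,\qquad j=0,\dots,K.
$$

Paulsen [11] and Tsay [14] studied order determination with unit roots, and Pötscher [13] also considered purely explosive processes. The main theorem of Nielsen [9] says that $\mathsf{LR}$ is asymptotically $\chi^2$ with no condition on the roots. Its proof splits the statistic into seven terms. These are controlled by the strong consistency theory of Lai and Wei [7] and Nielsen [8], and by the unit root asymptotics of Chan and Wei [3].

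When an explosive root has geometric multiplicity above one, least squares is inconsistent; see [4, 10, 12]. This *singular* case needs a further argument. Nielsen [10] supplied one, using martingale decompositions for the sample moments of the singular component.

The proof below covers all cases together. The tested lags are replaced by a backward residual $B_t$, which is essentially a linear process in past innovations. It then suffices to show that correcting for the non-explosive regressors and the explosive trends removes little from $B_t$, and very little from present and future innovations. For the non-explosive regressors, the second fact is a martingale bound. The first follows from the second, because the map from old state and innovations to new state and backward residual preserves volume.

This avoids Jordan forms, functional limit theorems, and the asymptotic orthogonality of the different components. Unit roots and deterministic terms are never separated, and nothing has to be proved about non-degeneracy of the explosive limit.

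Several ingredients are borrowed. Forward and backward residuals go back to Whittle [15], and the equality of their generalised variances is classical for stationary processes. The process $B_t$ is essentially that of [9, Lemma 3.10]. Lemma 3.3 is a version in expectation of an argument of Lai and Wei [6]. Filtering by a characteristic polynomial is also a device of Lai and Wei. The representation of the explosive component by future innovations stems from Anderson [1] and underlies [10, 12]. What appears to be new is the determinant argument of Lemma 3.4 and its combination with Lemma 3.5.

Throughout, $|\cdot|$ is the Euclidean norm of a vector or matrix, and $\alpha^{\otimes2}=\alpha\alpha'$. For a process $y_t$, the symbol $y$ denotes the matrix with rows $y_1',\dots,y_T'$, and $P_y$ is the orthogonal projection onto its column space. Empty blocks are allowed and have determinant one.

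## 2. Results

### 2.1. Assumptions and notation

The innovations form a martingale difference sequence for a filtration $(\mathcal F_t)$, and the initial values are $\mathcal F_0$-measurable. It is assumed that, almost surely,

$$
\sup_t\mathsf E(|\varepsilon_t|^\lambda\mid\mathcal F_{t-1})<\infty\quad\text{for some }\lambda>2, \tag{2.1}
$$

$$
\mathsf E(\varepsilon_t\varepsilon_t'\mid\mathcal F_{t-1})=\Omega, \tag{2.2}
$$

where $\Omega$ is a fixed positive definite matrix. The deterministic terms satisfy

$$
D_t=\mathbf DD_{t-1},\qquad \operatorname{rank}(D_1,\dots,D_{\dim\mathbf D})=\dim\mathbf D, \tag{2.3}
$$

where all eigenvalues of $\mathbf D$ have modulus one. These are the assumptions of [9], except that $\lambda>4$ is required there.

Let $n=k-1\ge k_0$. The regressors under the hypothesis are $S_t=(X_{t-1}',\dots,X_{t-n}',D_t')'$. They satisfy the companion equation

$$
S_{t+1}=\mathbf SS_t+G\varepsilon_t,\qquad t\ge1.
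$$

A real change of basis turns $S_t$ into $(U_t',V_t',W_t')'$, where

$$
U_{t+1}=\mathbf UU_t+G_U\varepsilon_t,\quad V_{t+1}=\mathbf VV_t+G_V\varepsilon_t,\quad W_{t+1}=\mathbf WW_t+G_W\varepsilon_t, \tag{2.4}
$$

and the eigenvalues of $\mathbf U,\mathbf V,\mathbf W$ lie inside, on and outside the unit circle, respectively. The deterministic terms are part of $V_t$. Write $C_t=(U_t',V_t')'$ and $\mathbf C=\operatorname{diag}(\mathbf U,\mathbf V)$ for the non-explosive part.

### 2.2. Likelihood ratio test statistics

The following result contains Theorem 2.1 of [9], which is the case $m=1$, and its extension to several lags, Theorem 2.3 of [9].

**Theorem 2.1.** *Assume (2.1)–(2.3), and let $k_0<k\le k+m-1\le K$. Then $\mathsf{LR}$ converges in distribution to $\chi^2(p^2m)$.*

**Remark 2.2.** The proof does not use consistency of least squares. It shows that $\hat\Omega_{k-1}$ converges to a positive definite matrix, which may be random and may differ from $\Omega$.

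### 2.3. Information criteria

The same calculations give weak consistency of the order estimator, in particular for the Schwarz and Hannan–Quinn penalties.

**Corollary 2.3.** *Assume (2.1)–(2.3). If $f(T)\to\infty$ and $f(T)=\mathrm o(T)$, then $\mathsf P(\hat k=k_0)\to1$.*

The almost sure results for $\hat k$ and the residual based tests in [9] are not revisited here.

## 3. Proofs

Two standard results are used. In both, $(d_t)$ is a martingale difference sequence.

**(A)** (von Bahr and Esseen [2].) If $d_t$ is real and $1\le q\le2$, then $\mathsf E|\sum_{t\le T}d_t|^q\le2\sum_{t\le T}\mathsf E|d_t|^q$.

**(B)** (Hall and Heyde [5, Theorem 3.2 and Corollary 3.1], with the Cramér–Wold device.) Suppose $\sup_t\mathsf E|d_t|^\lambda<\infty$ for some $\lambda>2$, and $T^{-1}\sum_{t\le T}\mathsf E(d_td_t'\mid\mathcal F_{t-1})\to I$ in probability. Then, for any random vector $\theta$, the pair $(T^{-1/2}\sum_{t\le T}d_t,\theta)$ converges in distribution to $(\Xi,\theta)$, where $\Xi$ is standard normal and independent of $\theta$.

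### 3.1. Reductions and notation

Replacing $X_t$ by $\Omega^{-1/2}X_t$ changes neither $\mathsf{LR}$ nor $\hat k$, so let $\Omega=I_p$. Lowering $\lambda$ if necessary, let $2<\lambda<4$, and put $\delta=1-2/\lambda\in(0,1/2)$.

It may also be assumed that the initial values and the conditional moments in (2.1) are bounded by a constant. To see this, adjoin an independent sequence $(\varepsilon_t^*)_{t\in\mathbb Z}$ of independent $\mathsf N_p(0,I_p)$ vectors. Replace $\varepsilon_t$ by $\varepsilon_t^*$ whenever its conditional moment exceeds $\nu$, and replace initial values of norm above $\nu$ by zero. These decisions are predictable, so the assumptions are preserved. The probability that the data change at all tends to zero as $\nu\to\infty$. Finally, put $\varepsilon_t=\varepsilon_t^*$ for $t\le0$.

A *linear process* is a process $y_t=\sum_{i\in\mathbb Z}\alpha_i\varepsilon_{t+i}$ with non-random, absolutely summable coefficients. It is called *forward* if $\alpha_i=0$ for $i<0$.

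The columns of $G,\mathbf SG,\mathbf S^2G,\dots$ span the subspace $\mathcal X$ on which the $D$-coordinates vanish, as the companion form shows. Modulo $\mathcal X$ the matrix $\mathbf S$ acts as $\mathbf D$, so $\mathcal X$ contains all generalised eigenspaces for eigenvalues off the unit circle. Hence

$$
\sum_{j\ge0}(\mathbf U^jG_U)^{\otimes2}>0,\qquad \sum_{j\ge1}(\mathbf W^{-j}G_W)^{\otimes2}>0. \tag{3.1}
$$

Choose the basis for $U_t$ so that the first sum is the identity.

#### 3.1.1. The backward residual

Put $\eta_t=(\varepsilon_t',\dots,\varepsilon_{t+m-1}')'$. Then $U_{t+m}=O_1(U_t',\eta_t')'$ with $O_1=(\mathbf U^m,\mathbf U^{m-1}G_U,\dots,G_U)$. The choice of basis gives $O_1O_1'=I$. Complete $O_1$ to an orthogonal matrix by $mp$ further rows $O_2$, and define

$$
B_{t+m}=O_2(U_t',\eta_t')',\qquad t\ge1.
$$

The linear map

$$
(C_t,\eta_t)\longmapsto(C_{t+m},B_{t+m}) \tag{3.2}
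$$

is block triangular, with one orthogonal diagonal block and one equal to $\mathbf V^m$. *Its determinant is therefore $\pm1$.*

Since $\mathbf W$ is invertible, so is the map $(S_t,\eta_t)\mapsto(S_{t+m},B_{t+m})$. By (1.1), the pair $(S_t,\eta_t)$ is in turn an invertible linear function of the regressors of the $(n+m)$-lag model at time $t+m$. Thus, for $t>m$, a fixed invertible matrix takes $(X_{t-1},\dots,X_{t-n-m},D_t)$ to $(S_t,B_t)$, and its first block of rows just selects $S_t$. Use this matrix to define $B_t$ for $t\le m$ as well. Then $\mathsf{LR}$ is the statistic for adding $B_t$ to a regression on $S_t$.

Replacing $U_t$ by $\sum_{j\ge1}\mathbf U^{j-1}G_U\varepsilon_{t-j}$ in the definition of $B_{t+m}$ shows that

$$
B_t=\sum_{j\ge1}\beta_j\varepsilon_{t-j}+r_t,\qquad \sum_{j\ge1}\beta_j\beta_j'=I_{mp}, \tag{3.3}
$$

where $|\beta_j|$ and $\mathsf E|r_t|^2$ decay geometrically. The remainder $r_t$ contributes only $\mathrm O_{\mathsf P}(1)$ to $B'B$ and to $y'B$, for any linear process $y_t$.

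#### 3.1.2. The explosive component

The forward process $Z_t=-\sum_{i\ge0}\mathbf W^{-i-1}G_W\varepsilon_{t+i}$ solves the same recursion as $W_t$. Hence

$$
W_t=\mathbf W^t\xi+Z_t
$$

for a random vector $\xi$. Let $\mathcal L$ be the span of $\xi,\mathbf W\xi,\mathbf W^2\xi,\dots$, and let $r=\dim\mathcal L$. Let the columns of $H$ and $N$ be orthonormal bases of $\mathcal L$ and $\mathcal L^\perp$, obtained measurably by Gram–Schmidt. The arguments below apply on each of the finitely many events where $r$ is constant.

Put $\Lambda=H'\mathbf WH$ and $\zeta=H'\xi$. The eigenvalues of $\Lambda$ are among those of $\mathbf W$, and $\zeta,\dots,\Lambda^{r-1}\zeta$ is a basis of $\mathbb R^r$. Moreover $N'W_t=N'Z_t$, while the explosive trends are

$$
g_t:=\Lambda^{-T}H'W_t=\Lambda^{t-T}\zeta+\Lambda^{-T}H'Z_t. \tag{3.4}
$$

A regression on $S_t$ is therefore a regression on $C_t$, $g_t$ and $N'Z_t$.

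### 3.2. Sample moments

**Lemma 3.1.** *If $y_t,z_t$ are linear processes, then $T^{-1}y'z=\mathsf E(y_1z_1')+\mathrm O_{\mathsf P}(T^{-\delta})$.*

*Proof.* For $i\ne j$, the terms of $\sum_{t\le T}\varepsilon_{t+i}\varepsilon_{t+j}'$ are martingale differences, and the sum has $L^2$-norm $p\sqrt T$. By (A) with $q=\lambda/2$, the sum $\sum_{t\le T}(\varepsilon_{t+i}^{\otimes2}-I_p)$ has $L^1$-norm $\mathrm O(T^{2/\lambda})$, uniformly in $i$. Multiply by the coefficients and sum over $i$ and $j$. $\square$

The following identity is used twice. Suppose $x_{t+1}=\mathbf Ax_t+F\varepsilon_t$, and let $\chi(z)=\sum_{i=0}^d\chi_iz^i$ be the characteristic polynomial of $\mathbf A$. The Cayley–Hamilton theorem gives

$$
\sum_{i=0}^d\chi_ix_{t+i}=\sum_{j=0}^{d-1}\Gamma_j\varepsilon_{t+j},\qquad \Gamma_j=\sum_{i>j}\chi_i\mathbf A^{i-1-j}F. \tag{3.5}
$$

As $\chi_d=1$, the columns of the $\Gamma_j$ span the same space as those of $F,\mathbf AF,\dots,\mathbf A^{d-1}F$.

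**Lemma 3.2.** *Write $a_X$ for the part of a vector $a$ that multiplies the lags of $X_t$ in $a'S_t$. There is a $c>0$ such that, with probability tending to one, $|Sa|^2\ge cT|a_X|^2$ for all $a$. Almost surely, $S'S$ is positive definite for large $T$.*

*Proof.* Apply (3.5) to $S_t$. By Lemma 3.1, with probability tending to one and for all $a$,

$$
\Big(\sum_i|\chi_i|\Big)^2|Sa|^2\ge\sum_{t=1}^{T-d}\Big(\sum_ja'\Gamma_j\varepsilon_{t+j}\Big)^2\ge\frac T2\sum_j|\Gamma_j'a|^2.
$$

The $\Gamma_j$ span $\mathcal X$, which proves the first claim. On the same event $Sa=0$ forces $a_X=0$, and then $a=0$ by (2.3). The second claim follows because $S'S$ increases with $T$. $\square$

In particular, $M_T=\sum_{t\le T}C_tC_t'$ is positive definite from some almost surely finite time $\tau$ onwards.

### 3.3. Asymptotic analysis of the projections

#### 3.3.1. Eliminating the non-explosive regressors

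**Lemma 3.3.** *For $T\ge\tau$, $\log\det M_T=\mathrm O_{\mathsf P}(\log T)$. If $y_t$ is a forward process, then $|P_Cy|^2=\mathrm O_{\mathsf P}(\log T)$.*

*Proof.* Put $J_t=I+M_t$, with $J_0=I$. Since $\mathsf E|C_t|^2$ grows at most polynomially, Jensen's inequality gives $\mathsf E\log\det J_T=\mathrm O(\log T)$. The first claim follows from $M_\tau\le M_T\le J_T$.

Fix $i\ge0$, let $u_t$ be one coordinate of $\varepsilon_{t+i}$, and put $s_t=\sum_{l\le t}C_lu_l$. Both $s_{t-1}$ and $C_1,\dots,C_t$ are $\mathcal F_{t+i-1}$-measurable. Therefore

$$
\mathsf E\,s_t'J_t^{-1}s_t=\mathsf E\,s_{t-1}'J_t^{-1}s_{t-1}+\mathsf E\,C_t'J_t^{-1}C_t .
$$

Now $J_t^{-1}\le J_{t-1}^{-1}$, and

$$
C_t'J_t^{-1}C_t=1-\frac{\det J_{t-1}}{\det J_t}\le\log\frac{\det J_t}{\det J_{t-1}}.
$$

Summing over $t$ gives $\mathsf E\,s_T'J_T^{-1}s_T\le\mathsf E\log\det J_T$, whatever $i$ is. By Minkowski's inequality, $\mathsf E|J_T^{-1/2}C'y|^2=\mathrm O(\log T)$. Finally, $M_T^{-1}\le(1+|M_\tau^{-1}|)J_T^{-1}$ for $T\ge\tau$. $\square$

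The martingale argument does not apply to $B_t$, which depends on the past. The next lemma, the key step, transfers the bound from $\eta_t$ to $B_t$.

**Lemma 3.4.** $|P_CB|^2=\mathrm O_{\mathsf P}(T^{1-\delta})$.

*Proof.* Let $R_s^\eta$ and $R_s^B$ be the residual sum of squares matrices from regressing $\eta_t$ and $B_t$ on $C_t$ over $t=1,\dots,s$. Both increase with $s$.

The Gram determinant of $(C_t,\eta_t)$ over $1\le t\le s$ is $\det M_s\det R_s^\eta$. Since (3.2) has determinant $\pm1$, this equals the Gram determinant of $(C_t,B_t)$ over $m<t\le s+m$. Adding the first $m$ observations can only increase it, so

$$
\det M_s\,\det R_s^\eta\le\det M_{s+m}\,\det R_{s+m}^B. \tag{3.6}
$$

Let $h=\lfloor\sqrt T\rfloor$ and $T_0=T-hm$, and work on the event $T_0\ge\tau$. Multiply (3.6) over $s=T_0,T_0+m,\dots,T-m$, using $R_s^\eta\ge R_{T_0}^\eta$ and $R_{s+m}^B\le R_T^B$. The factors $\det M_s$ telescope, which leaves

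$$
\log\det(R_T^B/T)\ge\log\det(R_{T_0}^\eta/T)-\frac1h\log\frac{\det M_T}{\det M_{T_0}}.
$$

The process $\eta_t$ is forward, so Lemmas 3.1 and 3.3 give $R_{T_0}^\eta/T=I+\mathrm O_{\mathsf P}(T^{-\delta})$. The last term is $\mathrm O_{\mathsf P}(T^{-1/2}\log T)$ by Lemma 3.3. The right hand side is thus $\mathrm O_{\mathsf P}(T^{-\delta})$.

On the other hand, $\log\det A\le\operatorname{tr}(A-I)$ for $A>0$. By (3.3) and Lemma 3.1,

$$
\log\det(R_T^B/T)\le\operatorname{tr}(B'B/T-I)-|P_CB|^2/T=\mathrm O_{\mathsf P}(T^{-\delta})-|P_CB|^2/T.
$$

Comparing the two bounds proves the lemma. $\square$

#### 3.3.2. Eliminating the explosive trends

Let $P$ be the projection onto the columns of $(C,g)$.

**Lemma 3.5.** *If $\sup_t\mathsf E|y_t|^2<\infty$, then $|Py|\le\mathrm O_{\mathsf P}(1)(1+|P_Cy|)$.*

*Proof.* By (3.4), there are constants $c$ and $\rho<1$ with $|g_t|\le c\rho^{T-t}|\xi|+c\rho^T|Z_t|$. Hence $|g|$ and $|g'y|$ are $\mathrm O_{\mathsf P}(1)$.

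Consider a vector $x=Ca+gv$ in the range of $P$. The order terms below do not depend on $a$ or $v$. For $t\le\tau$ the vector $g_t$ tends to zero almost surely as $T\to\infty$, while $M_\tau>0$. The first $\tau$ coordinates of $x$ therefore give

$$
|a|\le\mathrm O_{\mathsf P}(1)|x|+\mathrm o_{\mathsf P}(1)|v|. \tag{3.7}
$$

The last coordinates control $v$. Let $\chi$ be the characteristic polynomial of $\mathbf C$, of degree $d$, and take $t=T-d-j$ with $0\le j<r$. By (3.5) and (3.4),

$$
\sum_{i=0}^d\chi_ix_{t+i}=a'\,\mathrm O_{\mathsf P}(1)+v'\{\chi(\Lambda)\Lambda^{-d-j}\zeta+\mathrm o_{\mathsf P}(1)\}.
$$

The matrix $\chi(\Lambda)$ is invertible, since $\mathbf C$ and $\Lambda$ have no common eigenvalue. So the $r$ vectors $\chi(\Lambda)\Lambda^{-d-j}\zeta$ form a basis, which does not depend on $T$. It follows that

$$
|v|\le\mathrm O_{\mathsf P}(1)(|x|+|a|)+\mathrm o_{\mathsf P}(1)|v|.
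$$

Together with (3.7), this shows that $|v|\le\mathrm O_{\mathsf P}(1)|x|$ with probability tending to one. Then also $|Ca|\le|x|+|g||v|\le\mathrm O_{\mathsf P}(1)|x|$, and so

$$
|x'y|\le|Ca||P_Cy|+|v||g'y|\le\mathrm O_{\mathsf P}(1)|x|(|P_Cy|+1).
$$

Apply this with $x$ equal to each column of $Py$. $\square$

#### 3.3.3. The leading term

Consider the forward process $Y_t=(\varepsilon_t',Z_t')'=\sum_{i\ge0}\alpha_i\varepsilon_{t+i}$. Its variance $\Sigma$ is positive definite. Indeed, $Y_t$ is an invertible transformation of the uncorrelated pair $(\varepsilon_t,Z_{t+1})$, and (3.1) applies. Put

$$
\Psi=\big(I_p,\ -\Sigma_{\varepsilon Z}N(N'\Sigma_{ZZ}N)^{-1}N'\big),\qquad e_t=\Psi Y_t,\qquad \Omega_e=\Psi\Sigma\Psi'>0.
$$

If $N$ is held fixed, $e_t$ is the population residual of $\varepsilon_t$ given $N'Z_t$. When $\mathcal L$ is the whole space, simply $e_t=\varepsilon_t$.

**Lemma 3.6.** *The matrix $T^{-1/2}Y'B$ is $\mathrm O_{\mathsf P}(1)$, and $T^{-1/2}\Omega_e^{-1/2}\Psi Y'B$ converges in distribution to a $p\times mp$ matrix of independent standard normal variables.*

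*Proof.* Put $\theta=\Omega_e^{-1/2}\Psi$ and $\phi_i=\theta\alpha_i$. The first step is to show that, for every value of $\xi$,

$$
\sum_i\phi_i\phi_{i+l}'=I_p\,1_{(l=0)},\qquad l\in\mathbb Z. \tag{3.8}
$$

This concerns coefficients only, so $N$ may be treated as non-random. It then says that $e_t$ is serially uncorrelated. As $\mathcal L$ is invariant under $\mathbf W$,

$$
N'Z_{t+1}=(N'\mathbf WN)N'Z_t+N'G_W\varepsilon_t, \tag{3.9}
$$

and $N'\mathbf WN$ is invertible. Running (3.9) backwards expresses $e_{t-l}$, for $l\ge1$, as a linear function of $N'Z_t$ and $\varepsilon_{t-1},\dots,\varepsilon_{t-l}$. The residual $e_t$ is uncorrelated with the former by construction, and with the latter because it is forward. This proves (3.8).

Next, by (3.3),

$$
T^{-1/2}Y'B=\sum_{i\ge0,\,j\ge1}\alpha_i\,\Xi_T(i,j)\,\beta_j'+\mathrm o_{\mathsf P}(1),\qquad \Xi_T(i,j)=T^{-1/2}\sum_{t=1}^T\varepsilon_{t+i}\varepsilon_{t-j}'.
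$$

Each $\Xi_T(i,j)$ has $L^2$-norm $p$. So the series is $\mathrm O_{\mathsf P}(1)$, and its tails are small uniformly in $T$. For fixed $i,j$, shifting the summation index gives $\Xi_T(i,j)=\Xi_T(0,i+j)+\mathrm o_{\mathsf P}(1)$.

For any $L$, apply (B) to $d_t=(\varepsilon_{t-l}\otimes\varepsilon_t)_{1\le l\le L}$. Its $\lambda$th moments are bounded, by conditioning on $\mathcal F_{t-1}$. Its average conditional variance tends to the identity, by (2.2) and Lemma 3.1. It follows that

$$
T^{-1/2}\theta Y'B\ \xrightarrow{\ \mathsf D\ }\ \sum_{i\ge0,\,j\ge1}\phi_i\,\Xi_{i+j}\,\beta_j',
$$

where $\Xi_1,\Xi_2,\dots$ are independent standard normal $p\times p$ matrices, independent of $\theta$. Given $\theta$, the limit is centred normal. By (3.8) and (3.3), its vectorisation has variance

$$
\sum_{i+j=i'+j'}\beta_j\beta_{j'}'\otimes\phi_i\phi_{i'}'=\sum_{l\in\mathbb Z}\Big(\sum_j\beta_j\beta_{j-l}'\Big)\otimes\Big(\sum_i\phi_i\phi_{i+l}'\Big)=I_{mp}\otimes I_p.\qquad\square
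$$

### 3.4. Proof of the result for likelihood ratio test statistics

*Proof of Theorem 2.1.* Lemmas 3.3–3.5 give $|PY|^2=\mathrm O_{\mathsf P}(\log T)$ and $|PB|^2=\mathrm O_{\mathsf P}(T^{1-\delta})$. In particular, $|PY||PB|=\mathrm o_{\mathsf P}(\sqrt T)$. With $Q=I-P$, Lemma 3.1 then yields

$$
\frac{Y'QY}T\xrightarrow{\mathsf P}\Sigma,\qquad \frac{B'QB}T\xrightarrow{\mathsf P}I_{mp},\qquad \frac{Y'QB}{\sqrt T}=\frac{Y'B}{\sqrt T}+\mathrm o_{\mathsf P}(1). \tag{3.10}
$$

Let $\hat e$ and $\hat b$ be the residual matrices from regressing $X_t$ and $B_t$ on $S_t$. Since $X_t-\varepsilon_t$ is a linear function of $S_t$, they are obtained by regressing $Q\varepsilon$ and $QB$ on $QZN$. Thus $\hat e=QY\hat\Psi'$, where $\hat\Psi$ is defined as $\Psi$ with $Y'QY/T$ in place of $\Sigma$. By (3.10),

$$
\hat\Psi\xrightarrow{\mathsf P}\Psi,\qquad \hat\Omega_n=\hat e'\hat e/T\xrightarrow{\mathsf P}\Omega_e. \tag{3.11}
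$$

Since $Y'QB=\mathrm O_{\mathsf P}(\sqrt T)$ by Lemma 3.6, it also follows that

$$
\hat b'\hat b/T\xrightarrow{\mathsf P}I_{mp},\qquad T^{-1/2}\hat e'\hat b=T^{-1/2}\hat\Psi Y'QB=T^{-1/2}\Psi Y'B+\mathrm o_{\mathsf P}(1).
$$

Therefore $T(\hat\Omega_n-\hat\Omega_{n+m})=\hat e'\hat b(\hat b'\hat b)^{-1}\hat b'\hat e$ is $\mathrm O_{\mathsf P}(1)$, and

$$
\mathsf{LR}=-T\log\det\{I_p-\hat\Omega_n^{-1}(\hat\Omega_n-\hat\Omega_{n+m})\}=|T^{-1/2}\Omega_e^{-1/2}\Psi Y'B|^2+\mathrm o_{\mathsf P}(1).
$$

By Lemma 3.6, this converges in distribution to $\chi^2(p^2m)$. $\square$

### 3.5. Proof of the result for information criteria

*Proof of Corollary 2.3.* For $j>k_0$, Theorem 2.1 gives $T(\Phi_j-\Phi_{k_0})=(j-k_0)f(T)+\mathrm O_{\mathsf P}(1)$. This is positive with probability tending to one.

To exclude $j<k_0$, take $n=k_0\ge1$. The derivation of (3.11) does not involve $B$, so it is valid even if $k_0=K$. It also gives

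$$
|\hat e-e|\le|Y||\hat\Psi-\Psi|+|PY||\hat\Psi|=\mathrm o_{\mathsf P}(\sqrt T).
$$

Since $N'Z_t=N'W_t$, the residual $e_t$ is $X_t$ minus a linear function of $S_t$. To find its coefficient on $X_{t-n}$, use (3.9) to write $e_t=F_0\varepsilon_t+F_1N'W_{t+1}$. With $N$ held fixed, $N'Z_{t+1}$ is uncorrelated with $\varepsilon_t$, so $F_0=\mathsf E(e_t\varepsilon_t')=\Omega_e$. As $W_{t+1}$ does not involve $X_{t-n}$, the coefficient is $-\Omega_eA_n\ne0$.

Let $\tilde e$ be the residual matrix from the fit with $n-1$ lags. Then $\tilde e_t-e_t$ is a linear function of $S_t$ with coefficient $\Omega_eA_n$ on $X_{t-n}$. By Lemma 3.2,

$$
\operatorname{tr}(\hat\Omega_{n-1}-\hat\Omega_n)=|\tilde e-\hat e|^2/T\ge c|\Omega_eA_n|^2-\mathrm o_{\mathsf P}(1).
$$

For $j<n$ it holds that $\hat\Omega_j\ge\hat\Omega_{n-1}\ge\hat\Omega_n$. With (3.11), this shows that $\log\det\hat\Omega_j-\log\det\hat\Omega_n$ is positive and bounded away from zero in probability. Since $f(T)/T\to0$, it follows that $\mathsf P(\Phi_j>\Phi_{k_0})\to1$. $\square$

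## References

[1] Anderson, T. W. (1959). On asymptotic distributions of estimates of parameters of stochastic difference equations. *Ann. Math. Statist.* **30** 676–687.

[2] von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.

[3] Chan, N. H. and Wei, C. Z. (1988). Limiting distributions of least squares estimates of unstable autoregressive processes. *Ann. Statist.* **16** 367–401.

[4] Duflo, M., Senoussi, R. and Touati, A. (1991). Propriétés asymptotiques presque sûres de l'estimateur des moindres carrés d'un modèle autorégressif vectoriel. *Ann. Inst. H. Poincaré Probab. Statist.* **27** 1–25.

[5] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press, New York.

[6] Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10** 154–166.

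[7] Lai, T. L. and Wei, C. Z. (1985). Asymptotic properties of multivariate weighted sums with applications to stochastic regression in linear dynamic systems. In *Multivariate Analysis VI* 375–393. North-Holland, Amsterdam.

[8] Nielsen, B. (2005). Strong consistency results for least squares estimators in general vector autoregressions with deterministic terms. *Econometric Theory* **21** 534–561.

[9] Nielsen, B. (2006). Order determination in general vector autoregressions. In *Time Series and Related Topics: In Memory of Ching-Zong Wei* 93–112. IMS, Beachwood, OH. arXiv:math/0702779.

[10] Nielsen, B. (2008). Singular vector autoregressions with deterministic terms: Strong consistency and lag order determination. Discussion paper 2008-W14, Nuffield College, Oxford.

[11] Paulsen, J. (1984). Order determination of multivariate autoregressive time series with unit roots. *J. Time Ser. Anal.* **5** 115–127.

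[12] Phillips, P. C. B. and Magdalinos, T. (2013). Inconsistent VAR regression with common explosive roots. *Econometric Theory* **29** 808–837.

[13] Pötscher, B. M. (1989). Model selection under nonstationarity: Autoregressive models and stochastic linear regression models. *Ann. Statist.* **17** 1257–1274.

[14] Tsay, R. S. (1984). Order selection in nonstationary autoregressive models. *Ann. Statist.* **12** 1425–1433.

[15] Whittle, P. (1963). On the fitting of multivariate autoregressions, and the approximate canonical factorization of a spectral density matrix. *Biometrika* **50** 129–134.
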